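\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bd}{\mathbf d}
\newcommand{\mc}{\mathcal}
\newcommand{\ot}{\otimes}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\bw}{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{tmain}{Theorem \ref{thm:main}}
\newtheorem*{tsyz}{Theorem \ref{thm:syz}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Secant line varieties of Segre--Veronese varieties]{Equations and Syzygies of Secant Line Varieties of Segre--Veronese Varieties}
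\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary field, we prove that the secant line variety of a Segre--Veronese variety is projectively normal, that its ideal is generated by cubics, and that the character of its coordinate ring does not depend on the field. The cubics can be taken to be minors of flattenings outside characteristic $3$, and the coordinate ring is Cohen--Macaulay outside characteristic $2$. Both exceptions occur for Veronese varieties. In characteristic zero, if all degrees of the embedding are at least $p+2$, we show that the resolution is linear for $p$ steps, whatever the number and dimensions of the factors.
\end{abstract}

\maketitle

\section{Introduction}

The partially symmetric tensors of border rank at most two form the cone over the secant line variety $\sigma_2(X)$ of a Segre--Veronese variety $X$. Raicu \cite[Theorem 4.1]{Rai} proved that in characteristic zero the $3\times3$ minors of flattenings generate its ideal, and he decomposed its coordinate ring into irreducible representations. This settled a conjecture of Garcia, Stillman and Sturmfels \cite{GSS}, after partial results that include \cite{LM,LW}.

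We take up two questions that this theorem leaves open. The first is what happens in positive characteristic, where the Young symmetrizers used in \cite{Rai} are not available. Conca, De Negri and Stojanac \cite{CDS} found the equations, and proved the Cohen--Macaulay property, for the Segre varieties $\PP^1\times\PP^a\times\PP^b$ over any field. In characteristic zero $\sigma_2(X)$ is known to be locally normal toric \cite{MOZ,KMZ}. The Cohen--Macaulay property of its cone is studied in \cite{Kan,LW,Oed,CP}.

The second question concerns the relations among the cubics. A variety has property $N_{3,p}$ if its ideal is generated by cubics and the next $p-1$ maps in its minimal free resolution are linear. Choi, Lacini, Park and Sheridan \cite{CLPS} proved this property for the secant line variety of any sufficiently positive embedding. Effective statements are the subject of \cite{CP,Lac}. For the degree $d$ Veronese embedding of $\PP^N$, the bound of \cite{CP} gives generation by cubics when $d\ge 2N+1$.

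Let $V_1,\dots,V_n$ be vector spaces of dimension at least $2$ over a field $K$, and embed $X=\PP V_1^*\times\dots\times\PP V_n^*$ by $\mc O(d_1,\dots,d_n)$, where $d_i\ge1$. Let $S$ be the coordinate ring of the ambient space and $R=S/I$ that of $\sigma_2(X)$. For a tuple of partitions $\lambda=(\lambda^1,\dots,\lambda^n)$, write $\bS_\lambda V=\bigotimes_i\bS_{\lambda^i}V_i$ for the product of Schur modules.

\begin{tmain}
Let $K$ be any field.
\begin{enumerate}
\item The ideal $I$ is generated by cubics. If $\chr K\neq3$, it is generated by the $3\times3$ minors of flattenings.
\item The ring $R$ is normal. If $\chr K\ne2$, it is Cohen--Macaulay.
\item $R_r$ has the character of $\bigoplus_\lambda(\bS_\lambda V)^{m_\lambda}$, where each $\lambda^i\vdash rd_i$ has at most two parts. Here $m_\lambda$ counts the integers $b$ with
\[\max_i\lambda^i_2/d_i\le b\le\min(e_\lambda,r)/2,\qquad e_\lambda=\lambda_2^1+\dots+\lambda_2^n,\]
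omitting $b=r/2$ when $e_\lambda$ is odd. If $\chr K\ne2$, then $R_r$ has a filtration with these Schur modules as quotients.
\end{enumerate}
\end{tmain}

The restrictions in (1) and (2) cannot be removed. In characteristic $3$ the minors do not generate $I$ for the cubic Veronese embedding of $\PP^8$ (Example \ref{ex:three}). In characteristic $2$ the ring $R$ is not Cohen--Macaulay for the quintic Veronese embedding of $\PP^4$ (Example \ref{ex:two}). We do not classify the $X$ for which these failures occur.

\begin{tsyz}
Let $\chr K=0$ and $\delta=\min_i d_i\ge3$. For every $p\geq 1$,
\[\Tor^S_p(R,K)_{p+q}=0\quad\text{for}\quad q>2\left\lceil\frac{p}{\delta-2}\right\rceil .\]
In particular $\sigma_2(X)$ has property $N_{3,\delta-2}$.
\end{tsyz}

This is a counterpart for secant lines of Green's theorem on Veronese varieties \cite{Gre}, and of its extension to Segre--Veronese varieties \cite{HSS}. The bound depends on neither $n$ nor $\dim V_i$. We do not claim that it is optimal, and the method gives no bound when some $d_i\le2$.

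Our proofs regard an element of $R$ as a polynomial in two points $x,y$ of the cone over $X$, and look at its term of lowest degree in $y$. If that degree is $b$, the term vanishes to order $2b$ on the diagonal. This is the filtration by types in \cite{Rai}, and a case of the Gordon filtration of Feigin and Stoyanovsky \cite{FS}. The use of connected bipartite graphs to prescribe such a term is also due to Raicu. We show that paths suffice, and that they produce the relations as well, without any division. For Theorem \ref{thm:syz} we combine the filtration with kernel bundles on the secant bundle, as in \cite{ENP,CLPS}, and with a form of multigraded regularity, as in \cite{HSS}.

Section \ref{sec:prelim} fixes notation and studies the powers of the diagonal ideal. Section \ref{sec:leading} develops the method of leading terms. Sections \ref{sec:main} and \ref{sec:syz} prove the two theorems.

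\section{Preliminaries}\label{sec:prelim}

We may extend scalars, so we take $K$ algebraically closed. Put $N=\dim X$.

\subsection{Secant varieties and flattenings}

Let $C=\bigotimes_i\Sym V_i$ with its $\mathbb N^n$-grading, $\bd=(d_1,\dots,d_n)$, $W=C_{\bd}$ and $S=\Sym W$. Elements of a tensor power of $C$ are viewed as polynomials in several \emph{points} $x,y,z,\dots$. Degree $(a,b)$ means multidegree $(a\bd,b\bd)$ in $(x,y)$, and likewise for three points. Let $T\subset C\ot C$ be the sum of the components of all degrees $(a,b)$, and let $\tau$ interchange $x$ and $y$. Then $I$ and $R$ are the kernel and image of
\[\pi:S\longrightarrow T,\qquad w\longmapsto w(x)+w(y).\]
For $\Phi\in W^{\ot r}$, let $\overline\Phi$ be its image in $S_r$. Then $\pi(\overline\Phi)$ is the sum of the values of $\Phi$ over all \emph{placements} of its $r$ points at $x$ or $y$.

Let $J\subset W^{\ot3}$ consist of the polynomials that vanish whenever two of the three points coincide. Then $\overline J\subset I_3$. For $c_1,c_2,c_3\in C_A$, let $[c_1,c_2,c_3]$ be the determinant of their values at $x,y,z$. If $b_1,b_2,b_3\in C_{\bd-A}$, then
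\begin{equation}\label{eq:minor}
\overline{[c_1,c_2,c_3]\,b_1(x)b_2(y)b_3(z)}=\det(c_kb_l)\in S_3 .
\end{equation}
These determinants are the \emph{$3\times3$ minors of flattenings}.

We call $i\in\{1,\dots,n\}$ a \emph{color}, and say that it is \emph{thin} if $d_i=1$. A \emph{variable} of color $i$ is the value of some $v\in V_i$ at one point. For $\alpha=v\wedge v'\in\bw^2V_i$, put $\alpha(x,y)=v(x)v'(y)-v'(x)v(y)$. We call $\alpha(x,y)$ an \emph{edge} of color $i$, and reserve this word for the pair $x,y$. Let $\Delta$ be the ideal generated by the edges. The \emph{order} $\ord f$ is the order of vanishing at $\epsilon=0$ after substituting $x+\epsilon y$ for $y$. For multihomogeneous $f$ it is the order of vanishing along the diagonal of $X\times X$.

\subsection{The Cauchy filtration}

Our Schur modules are the induced ones, so $\bS_{(k)}=\Sym^k$. Over any field, $\Sym^k(V\ot F)$ has a filtration, natural in $V$ and $F$, with quotients $\bS_\lambda V\ot\bS_\lambda F$ for $\lambda\vdash k$ \cite[III.1.4]{ABW82}. The step for $\lambda$ is spanned, modulo deeper steps, by the products of minors whose sizes are the columns of $\lambda$. The class of such a product is the product of its wedges from $V$, tensored with the product of its wedges from $F$. If $F$ has basis $x,y,z$, then
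\begin{equation}\label{eq:flag}
\bigoplus_\lambda\bS_\lambda F=K[x,y,z,\pl{xy},\pl{xz},\pl{yz},\pl{xyz}]\big/\big(x\pl{yz}-y\pl{xz}+z\pl{xy}\big).
\end{equation}
The case $\lambda=(2,2)$ shows that, for $\beta,\gamma$ of the same color $i$,
\begin{equation}\label{eq:swap}
\beta(x,z)\gamma(y,z)\equiv\beta(y,z)\gamma(x,z)\quad\text{modulo the }[v_1,v_2,v_3],\ v_k\in V_i.
\end{equation}

\subsection{Powers of the diagonal ideal}

\begin{lemma}\label{lem:powers}
A multihomogeneous $f\in C\ot C$ lies in $\Delta^m$ if and only if $\ord f\ge m$. For $a\ge b$,
\[(\Delta^m/\Delta^{m+1})_{a,b}=\bigoplus_{\sum e_i=m,\ 0\le e_i\le bd_i}\ \bigotimes_i\bS_{((a+b)d_i-e_i,\,e_i)}V_i .\]
If $a=b$, then $\tau$ acts on this space by $(-1)^m$.
\end{lemma}

\begin{proof}
For one color and two points, the Cauchy filtration is the $\Delta$-adic one. Each nonzero weight space of $\bS_\lambda F$ is spanned by a monomial $\pl{xy}^ex^ky^l$, which has order exactly $e$. Taking tensor products gives the first two claims. Finally $\tau$ negates edges, and modulo $\Delta$ it fixes monomials having equal multidegrees in $x$ and $y$.
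\end{proof}

\begin{lemma}\label{lem:trace}
Let $m\ge1$, and let $f\in(\Delta^m)_{b,b}$ satisfy $\tau f=(-1)^mf$. Then $f=g+(-1)^m\tau g$ for some $g\in(\Delta^{m-1})_{b,b}$.
\end{lemma}

\begin{proof}
If $\chr K\ne2$, take $g=f/2$. In characteristic $2$, the operator $1+\tau$ induces a differential of degree one on $\bigoplus_m(\Delta^m/\Delta^{m+1})_{b,b}$. The filtration is finite, so it suffices to prove that this complex is exact in positive degrees. It is the tensor product of the complexes for the individual colors, so we may assume $n=1$. Put $k=bd_1$.

The same construction with the ideal sheaf of the diagonal gives a complex of sheaves of abelian groups on $\PP V_1^*$:
\[\mc O(2k)\to\Omega(2k)\to(\Sym^2\Omega)(2k)\to\cdots .\]
In affine coordinates $x_j$, with $u_j=y_j-x_j$, its differential is $\sum u_j\,\partial/\partial x_j$. Take the squarefree monomials in the $x_j$ as a basis over the ring of squares. The complex then becomes the Koszul complex on the $u_j$. So it resolves the sheaf of squares of sections of $\mc O(k)$, which has no higher cohomology.

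For $e\le k$, Kempf's vanishing theorem \cite[II.4.5]{Jan} shows that $(\Sym^e\Omega)(2k)$ has no higher cohomology. Its space of sections is $\bS_{(2k-e,e)}V_1$, hence equals $(\Delta^e/\Delta^{e+1})_{b,b}$ by Lemma \ref{lem:powers}. This proves exactness in degrees $1,\dots,k$, and the later terms are zero.
\end{proof}

\section{Leading terms}\label{sec:leading}

The \emph{level} of a nonzero homogeneous element of $T$, or of $T\ot W$, is the least $b$ for which it has a component of degree $b$ in $y$. That component is its \emph{leading term}. The additional factor $W$ always corresponds to the point $z$. Put
\[B_{a,b}=(\Delta^{2b})_{a,b}\quad(a>b),\qquad B_{b,b}=(\Delta^{2b})_{b,b}^{\tau}.\]

\subsection{Vanishing on the diagonal}

Let $\mc O$ be the valuation ring of $\ord$ in the function field $\mathbb F$ of $X\times X$, and let $\varepsilon$ be a uniformizer. Fix $0\ne w_0\in W$ and put $s=w_0(x)$, $t=w_0(y)$, so that $T\subset\mathbb F[s,t]$. For $w\in W$, the functions $w(x)/s$ and $w(y)/t$ lie in $\mc O$ and agree modulo $\varepsilon$. Hence $R$ is contained in the polynomial ring
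\[\Lambda=\mc O[s+t,\varepsilon t].\]

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item If $f\in T^\tau\cap\Lambda$ has degree $a+b$ and level $b$, then $a\ge b$ and its leading term lies in $B_{a,b}$.
\item Let $\phi\in R_q\ot W$, and suppose that $f=\phi|_{z=x}$ is nonzero and $\tau f=-f$. Then $f$ has level $b\ge1$, and its leading term has order at least $2b-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry $(st)^b$ divides $f$ in $\mathbb F[s,t]$. Both $\varepsilon t$ and $\varepsilon s=\varepsilon(s+t)-\varepsilon t$ are primitive in $\Lambda$. By Gauss's lemma $f=(\varepsilon^2st)^bf'$ with $f'\in\Lambda$, and $f'|_{t=0}\in\mc O[s]$.

(2) Write $f=sG$ and $\tau f=tG'$, where $G,G'\in\Lambda$ are congruent modulo $\varepsilon$. Then $(s+t)G=t(G-G')\in\varepsilon t\Lambda$, so $f=\varepsilon st f'$ with $f'\in\Lambda$. Now apply the argument of (1) to $f'$, which is divisible by $(st)^{b-1}$.
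\end{proof}

\subsection{Polynomials in three points}

For $\alpha\in\bw^2V_i$ and $v\in V_i$, let $P=(\alpha|v)$ denote the triple
\[P_x=\alpha(y,z)v(x),\qquad P_y=\alpha(z,x)v(y),\qquad P_z=\alpha(x,y)v(z).\]
For two such triples put $\{P,Q\}=P_yQ_z-P_zQ_y$. It vanishes whenever two of $x,y,z$ coincide.

\begin{definition}
A \emph{basic product of order $m\geq1$} is a product of variables and one of the following:
\begin{enumerate}
\item[(i)] a determinant $[v_1,v_2,v_3]$ with $v_k\in V_i$, and $m-1$ edges;
\item[(ii)] a factor $\{P,Q\}$ with $P,Q$ of distinct colors, and $m-1$ edges;
\item[(iii)] a factor $\beta(x,z)\gamma(y,z)$, and $m$ edges.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:basic}
Let $f$ have degree $(a,b,1)$ with $a\ge b$. If $\ord f\ge m\geq1$ and $f|_{z=x}=f|_{z=y}=0$, then $f$ is a sum of basic products of order $m$.
\end{proposition}

\begin{proof}
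Basic products satisfy the hypotheses. Refine the tensor product of the Cauchy filtrations of the colors to a chain. By induction it is enough to match the class of $f$ in the first quotient where it is nonzero. Write this class as $\sum\sigma\ot h_\sigma$, where $\sigma$ runs through a basis of $\bS_\lambda V$ made of products of wedges. By naturality in $F$, each $h=h_\sigma\in\bigotimes_i\bS_{\lambda^i}F$ satisfies the same hypotheses as $f$. It suffices to write $h$ as a sum of products having the shapes (i)--(iii), since inserting the wedges of $\sigma$ into such a product gives a sum of basic products.

For one color put $k=\lambda_3^i$ and $e=\lambda^i_2-k$. By \eqref{eq:flag}, a basis of the relevant weight space consists of the monomials not divisible by $x\pl{yz}$. These are
\[\pl{xyz}^k\pl{xy}^{e-\nu-l}\pl{xz}^\nu\pl{yz}^l\cdot(\text{powers of }x,y,z),\qquad l=\max(0,\lambda^i_2-ad_i),\]
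where $\nu$ ranges over an interval and $\nu\ge\lambda_2^i-bd_i$. Multiplying over the colors gives a basis $M_\nu$ indexed by a box in $\mathbb N^n$. After the substitution defining the order, the lowest coefficients of the $M_\nu$ have distinct multidegrees in $y$. So every $M_\nu$ occurring in $h$ has at least $m$ factors $\pl{xy}$ or $\pl{xyz}$.

If $k>0$ in some color, all these monomials have shape (i). If $l>0$ in some color, then $\nu\ge l$ in that color, and they have shape (iii). Suppose then that $k=l=0$ in every color. The substitution $z=x$ kills exactly the $M_\nu$ with $\nu\ne0$, and $z=y$ sends all $M_\nu$ to the same monomial. Thus $h$ is a combination of differences $M_\nu-M_{\nu'}$ with $\nu,\nu'\ne0$.

Decrease the coordinates of $\nu$ one step at a time, which does not lower the order. We reach the lowest corner of the box if that corner is nonzero, and a unit vector $\mathbf e_i$ otherwise. So $h$ is a combination of elements $M_{\nu+\mathbf e_j}-M_\nu$ with $\nu\neq0$, and of elements $M_{\mathbf e_i}-M_{\mathbf e_j}$, all of order at least $m$. The former have shape (iii), because $y\pl{xz}-z\pl{xy}=x\pl{yz}$. The latter have shape (ii).
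\end{proof}

\subsection{Lifting along a path}\label{sec:path}

Fix $a\ge b\ge1$. For $f$ of degree $(a,b)$ in $(x,y)$, set
\[m=2b,\quad f^\natural=f\quad\text{if }a>b;\qquad m=2b-1,\quad f^\natural=f+\tau f\quad\text{if }a=b.\]
Among $a+b$ points choose a path $\xi_0,\dots,\xi_m$, and call the pairs $\xi_{k-1}\xi_k$ its \emph{links}. The \emph{standard placement} sends the points of the path to $x,y,x,\dots$ and all other points to $x$.

Suppose that $\Phi\in W^{\ot(a+b)}$ vanishes whenever the two ends of a link coincide. Only placements that alternate along the path can then contribute to $\pi(\overline\Phi)$. Therefore
\begin{equation}\label{eq:path}
\pi(\overline\Phi)=f^\natural+(\text{terms of degree}>b\text{ in }y),
\end{equation}
where $f$ is the value of $\Phi$ at the standard placement. If $a=b$, the opposite placement serves equally well. The same holds if $\Phi$ also depends on $z$.

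To obtain $\Phi$ from a product $f$, we move each factor other than a variable to points placed at the appropriate $x$ and $y$. We need only ensure that no point gets degree more than $d_i$ in color $i$, for the variables of $f$ then fill the remaining degrees exactly.

We use an elementary fact. Given $\ell$ colored objects, with each thin color occurring at most $\lceil \ell/2\rceil$ times, one can put them in a row with no two neighbors of the same thin color. If each thin color occurs at most $\ell/2$ times, one can do so in a circle, and hence in a row that starts with any chosen object. (Treat the objects that are not thin as having distinct colors, list the colors by decreasing frequency, and fill the odd positions before the even ones.) In degree $(a,b)$ a product has at most $b$ edges of each thin color. So any product of $m$ edges and of variables lifts to a $\Phi$ as above, with one edge on each link.

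\begin{proposition}\label{prop:lift}
Let $f$ be a basic product of degree $(a,b,1)$ and order $m$. Then \eqref{eq:path} holds for a sum $\Phi$ of polynomials, each of which vanishes whenever two of $\xi_{k-1},\xi_k,z$ coincide, for some $k$ depending on the summand.
\end{proposition}

\begin{proof}
If $a=b=1$, take $\Phi=f$. Assume from now on that $m\ge2$.

\emph{Shapes (i) and (ii).} We put the first factor $h$ on one link and the edges on the others. A thin color involved in $h$ occurs among the edges at most $b-1$ times. If some thin color occurs $b$ times, put it on the odd links, and everything else on the even links. Otherwise put $h$ first, followed by a row whose first edge does not have a thin color of $h$. Such an edge exists except in the following case.
\begin{itemize}
\item[(E1)] $a=b$, the factor $h$ has two thin colors, and there are $b-1$ edges of each.
\end{itemize}

\emph{Shape (iii).} Let $\beta,\gamma$ have colors $i,j$. We put an edge on every link and attach $\beta,\gamma$ to the two ends of one link. Call an edge \emph{allowed} if its color is not a thin member of $\{i,j\}$.

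If $a>b$, arrange the $2b$ edges around a cycle whose vertices are placed alternately at $x$ and $y$. Fewer than $bd_j$ edges have color $j$, so some $y$-vertex has room for $\gamma$. If $i$ is thin, choose an edge at this vertex whose color is not $i$; otherwise choose either edge. Cut the cycle open at the other end of the chosen edge, and attach $\beta$ to that end.

If $a=b$, there is a row starting with an allowed edge. Indeed, a thin color that occurs $b$ times is allowed and comes first. If there is no such color, we may choose the first edge, and at most $2b-2$ edges are not allowed. Now $\xi_0$ has room for either of $\beta,\gamma$, and $\xi_1$ has room for at least one of them, unless $i=j$, $d_i=2$ and the first two edges have color $i$. We avoid this by starting with another color, except in the following case.
\begin{itemize}
\item[(E2)] $a=b$, $i=j$, $d_i=2$, and all edges have color $i$.
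\end{itemize}

\emph{The exceptional cases.} In (E2) let $h=\alpha(x,y)\beta(x,z)\gamma(y,z)$, using one of the edges. In both cases $f=hug$, where $u$ is a product of $2b-2\geq2$ edges and $g$ is a monomial in the colors not involved in $h$. Write $u=u'(\mu-\tau\mu)$ with $\mu=v(x)v'(y)$, and put $h'=(hg)^\natural$. Since $\tau u'=-u'$,
\[f^\natural=uh'=(u'\mu h')^\natural,\qquad h'=h\,(g-\tau g)+(h+\tau h)\,\tau g .\]
Here $g-\tau g$ is a sum of multiples of edges whose colors are not involved in $h$. Also $h+\tau h$ is a sum of multiples of products of an edge and a determinant $[v_1,v_2,v_3]$. For (E2) this follows from \eqref{eq:swap}. For (E1) it follows from
\[\{P,Q\}+\tau\{P,Q\}=(P_x+P_y+P_z)Q_z-P_z(Q_x+Q_y+Q_z),\]
since the two sums in parentheses are determinants. So $u'\mu h'$ is a sum of basic products of order $m$, none of them exceptional.
\end{proof}

\section{The secant line variety in arbitrary characteristic}\label{sec:main}

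\subsection{Main result and examples}

\begin{theorem}\label{thm:main}
Let $K$ be any field.
\begin{enumerate}
\item The cubics $\overline J$ generate $I$. If $\chr K\ne3$, so do the $3\times3$ minors of flattenings.
\item $R$ is normal, and it is Cohen--Macaulay if $\chr K\neq2$.
\item $R_r$ has the character of $\bigoplus_\lambda(\bS_\lambda V)^{m_\lambda}$, with $m_\lambda$ as in the introduction. If $\chr K\ne2$, it has a filtration with these quotients.
\end{enumerate}
\end{theorem}

The generators are explicit in characteristic $3$ as well: by Proposition \ref{prop:basic}, $J$ is spanned by the basic products of degree $(1,1,1)$ and order $1$.

\begin{example}\label{ex:three}
Let $n=1$, $d_1=3$ and $\dim V=9$. We show that the minors do not span $I_3$ in characteristic $3$.

Work over $\mathbb Z_{(3)}$, with $F$ free on $x,y,z$. Take the quotient of $\Sym(V\ot F)$ by the maximal minors, and let $M$ be its component of weight $(1^9)$ in $V$ and $(3,3,3)$ in $F$. It is a torsion-free module with an action of $\mathfrak S_3$. By \eqref{eq:minor}, its coinvariants form the $(1^9)$-weight space of $S_3$ modulo minors of flattenings. The torsion in these coinvariants is the Tate cohomology group $\hat H^{-1}(\mathfrak S_3,M)$.

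The Eagon--Northcott complex \cite{EN} has $\Sym(V\ot F)$ in degree $0$, and
\[\bw^{3+j}V\ot D^jF\ot\bw^3F\ot\Sym(V\ot F)\]
in degree $j+1$ for $0\le j\le6$, where $D^j$ is the divided power. Its component of our weight resolves $M$. In every term but the last, the symmetric factor has positive degree, so $\mathbb Z/3$ permutes a basis freely. The last term is the sign representation. Hence
\[\hat H^{-1}(\mathfrak S_3,M)=H^6(\mathfrak S_3,\mathrm{sgn})=\mathbb Z/3,\]
because a transposition acts on $H^{2k}(\mathbb Z/3,\mathbb Z)$ by $(-1)^k$. So the minors span a smaller space in characteristic $3$ than in characteristic $0$, whereas $\dim I_3$ does not depend on the field.
\end{example}

\begin{example}\label{ex:two}
Let $n=1$, $d_1=5$ and $\dim V=5$. We show that $R$ is not Cohen--Macaulay in characteristic $2$. The Hilbert series of a graded Cohen--Macaulay ring determines that of its canonical module \cite[4.4.6]{BH}. By Theorem \ref{thm:main}, it is enough to show that $(\omega_R)_2$ is zero in characteristic $0$ and nonzero in characteristic $2$. As $R$ is normal, $\omega_R$ consists of the top forms on the smooth locus of $\operatorname{Spec}R$.

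In characteristic $0$, pull a form of degree $2$ back to $V^*\times V^*$ by $(x,y)\mapsto x^5+y^5$. The independent pairs form one $GL(V)$-orbit, which maps into the smooth locus and has complement of codimension $4$. So the pullback is regular of degree $10$, hence a multiple of the volume form. It is $\tau$-invariant and the volume form changes sign, so it is zero.

In characteristic $2$, let $\mc Q$ be the universal rank two quotient on the Grassmannian of $V$, and let $H$ be the bundle of lines in $\Sym^2\mc Q$. Put $\mc E=\Sym^5\mc Q/(\Sym^3\mc Q\ot\mc O_H(-1))$. The total space of $\mc E^*$ is smooth and maps properly onto $\operatorname{Spec}R$. The map is birational, since the flattenings of a general point recover the point of $H$. The top forms of degree $2$ on this total space are the sections of
\[\omega_H\ot\det\mc E=\big(\mc O_H(-3)\ot(\det\mc Q)^{-8}\big)\ot\big(\mc O_H(4)\ot(\det\mc Q)^9\big)=\mc O_H(1)\ot\det\mc Q .\]
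These are the maps $\Sym^2\mc Q\to\det\mc Q$, and in characteristic $2$ there is the nonzero map $vv'\mapsto v\wedge v'$.
\end{example}

\subsection{Proof of the main result}

Step 1 finds the leading terms of $R$, which gives normality and (3). Steps 2 and 3 prove that $\overline J$ generates $I$. Step 4 compares $\overline J$ with the minors, and Step 5 proves the Cohen--Macaulay property.

\subsubsection{Step 1}
Every nonzero element of $B_{a,b}$ is a leading term of an element of $R$. This is clear for $b=0$. For $b\geq1$, Lemma \ref{lem:trace} shows that $B_{a,b}$ is spanned by the $f^\natural$ with $f$ a product of $m$ edges and of variables, and we apply \eqref{eq:path}. Let $R^{\ge b}$ be the ideal spanned by the elements of level at least $b$. Lemma \ref{lem:order}(1) now gives
\begin{equation}\label{eq:gr}
R=T^\tau\cap\Lambda,\qquad (R^{\ge b}/R^{\ge b+1})_{a+b}=B_{a,b}.
\end{equation}
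Both $T^\tau$ and $\Lambda$ are normal domains, so $R$ is normal.

For $a>b$, Lemma \ref{lem:powers} filters $B_{a,b}$ with one quotient $\bS_\lambda V$ for each $\lambda$ having $\lambda^i_2\le bd_i$ and $e_\lambda\ge2b$. If $\chr K\ne2$, it filters $B_{b,b}$ by those with $e_\lambda$ even. In any characteristic, let $Z^k$ be the space of $f\in(\Delta^k)_{b,b}$ with $\tau f=(-1)^kf$. By Lemma \ref{lem:trace}, the map $1-(-1)^k\tau$ gives an exact sequence
\[0\to Z^k\to(\Delta^k)_{b,b}\to Z^{k+1}\to0 .\]
So the character of $B_{b,b}=Z^{2b}$ does not depend on $K$. This proves (3).

\subsubsection{Step 2}
Let $I'$ be the ideal generated by $\overline J$, and assume by induction that $I_q=I'_q$. Multiplication then defines a surjection
\[\theta:R_q\ot W\longrightarrow(S/I')_{q+1},\qquad \pi\theta(\phi)=\phi|_{z=x}+\phi|_{z=y}.\]
Note that $\phi|_{z=y}=\tau(\phi|_{z=x})$. Suppose that $\pi\theta(\phi)=0$; we must show that $\theta(\phi)=0$. In this step we change $\phi$ by elements of $\ker\theta$ until $f=\phi|_{z=x}$ is zero.

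For $\Psi\in W^{\ot(q+1)}$, define $\phi_k(\Psi)\in R_q\ot W$ by putting $\xi_k=z$ and summing over the placements of the other points. Its image under $\theta$ is $\overline\Psi$, so $\phi_{k-1}(\Psi)-\phi_k(\Psi)\in\ker\theta$. At $z=x$ this difference is a signed sum over the placements with $\xi_{k-1}\neq\xi_k$.

If $f\ne0$, let its leading term have degree $(a,b)$. Since $\tau f=-f$, we have $a\ge b$. By Lemmas \ref{lem:order}(2) and \ref{lem:trace}, the leading term is $g$ if $a>b$, and $g-\tau g$ if $a=b$, where $g\in\Delta^{m-1}$ and $m$ is as in Section \ref{sec:path}. Write $g$ as a sum of products of $m-1$ edges and of variables. Lift each product to a polynomial $\Psi$, leaving one link $\xi_{k-1}\xi_k$ without an edge. Only alternating placements contribute to $\phi_{k-1}(\Psi)-\phi_k(\Psi)$ at $z=x$. So a signed sum of these differences cancels the leading term of $f$ and raises its level. After finitely many repetitions $f=0$.

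\subsubsection{Step 3}
Now $\phi$ vanishes at $z=x$ and at $z=y$. If $\phi\ne0$, so does its leading term $\phi_0\in B_{a,b}\ot W$. Vanishing at $z=y$ forces $b\ge1$. We claim that $\phi_0=\psi^\natural$ for some $\psi$ of order at least $m$ that vanishes at $z=x$ and $z=y$. For $a>b$ there is nothing to prove.

Let $a=b$. Lemma \ref{lem:trace} gives $\phi_0=\psi_0+\tau\psi_0$ with $\ord\psi_0\ge2b-1$. Put $f_1=\psi_0|_{z=x}$, so that $\psi_0|_{z=y}=-\tau f_1$. Since $f_1\in(\Delta^{2b-1})_{b+1,b}$, it is a sum of products of $2b-1$ edges and of variables. Each product has at most $bd_i$ edges of color $i$, hence at least $d_i$ variables of that color at $x$. In each product replace $x$ by $z$ in one edge, and in enough variables to reach degree $(b,b,1)$. The resulting sum $\eta$ satisfies
\[\ord\eta\ge2b-2,\qquad\eta|_{z=x}=f_1,\qquad\eta|_{z=y}=0.\]
By Lemma \ref{lem:powers}, $\eta-\tau\eta$ has order at least $2b-1$. So $\psi=\psi_0-\eta+\tau\eta$ proves the claim.

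Apply Propositions \ref{prop:basic} and \ref{prop:lift} to $\psi$. We obtain $\Phi\in W^{\ot q}\ot W$, each summand of which lies in $J\ot W^{\ot(q-2)}$ after reordering the points. Let $\phi'$ be the sum of $\Phi$ over the placements of its first $q$ points. Then $\theta(\phi')=0$, the leading term of $\phi'$ is $\phi_0$, and $\phi'$ vanishes at $z=x$ and $z=y$. Replacing $\phi$ by $\phi-\phi'$ raises the level, and eventually gives $\phi=0$. Thus $I=I'$.

\subsubsection{Step 4}
Assume $\chr K\ne3$, and let $\mathfrak c\subset C^{\ot3}$ be the ideal generated by all $[c_1,c_2,c_3]$. By \eqref{eq:minor} it suffices to show that the basic products spanning $J$ lie in $\mathfrak c$. This is clear for shape (i).

Call a triple $P=(v\wedge v'|v)$ \emph{special}. Polarizing in $v$ shows that, modulo special triples, $(v_1\wedge v_2|v_3)$ is invariant under cyclic permutations of the $v_k$. The sum of the three cyclic permutations has all its entries equal to $[v_1,v_2,v_3]$. As $3$ is invertible, every triple is a combination of special ones modulo $\mathfrak c$.

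For $P$ special put $A_z=v(x)v(y)v'(z)$, and define $A_x,A_y$ cyclically. Then $P_z=A_y-A_x$, $P_y=A_x-A_z$ and $P_x=A_z-A_y$. Let $A'$ either be constantly $1$, or come in the same way from a second special triple $P'$. For any triple $Q$, the cyclic sums $\sum A_zA'_zQ_z$ and $\sum A'_zQ_z$ are alternations over $\mathfrak S_3$, so they lie in $\mathfrak c$. Subtracting $A_x$ times the second from the first gives
\[P_zQ_yA'_y-P_yQ_zA'_z\in\mathfrak c .\]
Taking $A'=1$ shows that $\{P,Q\}\in\mathfrak c$, and the general case then shows that $P_zQ_yP'_x\in\mathfrak c$. By linearity both statements hold for all triples, whether or not their colors are distinct. This handles shape (ii).

A product of shape (iii) is a multiple of $\alpha(x,y)\beta(x,z)\gamma(y,z)$. If the three colors are not all equal, it also contains a variable of the color of $\alpha$ at $z$, one of the color of $\beta$ at $y$, and one of the color of $\gamma$ at $x$. It is then a multiple of some $P_zQ_yP'_x$. If the colors are equal and $\gamma=v\wedge v'$, then \eqref{eq:swap} gives
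\[\alpha(x,y)\beta(z,x)\gamma(y,z)\equiv\{(\alpha|v),(\beta|v')\}\equiv0\pmod{\mathfrak c}.\]
This proves (1).

\subsubsection{Step 5}
Assume $\chr K\ne2$. By \eqref{eq:gr}, the ring $B=\bigoplus B_{a,b}$ is the associated graded ring of $R$ for a filtration that is finite in each degree. So it suffices to show that $B$ is finitely generated and Cohen--Macaulay. Put
\[\widetilde B=\bigoplus_{a\ge b}(\Delta^{2b})_{a,b},\qquad\widetilde B_0=\bigoplus_b(\Delta^{2b})_{b,b},\]
and let $\widetilde B_0^-$ be the anti-invariant part of $\widetilde B_0$. There is an exact sequence of $B$-modules
\begin{equation}\label{eq:depth}
0\to B\to\widetilde B\to\widetilde B_0^-\to0.
\end{equation}

For a diagonal term order we have $\ini(\Delta^k)=(\ini\Delta)^k$. For one color this is Conca's theorem on powers of ideals of maximal minors \cite{Con}. The general case follows by tensoring bases that are adapted to the powers of $\Delta$ and have distinct initial terms. Now $\ini\Delta$ is the edge ideal of a bipartite graph. By K\"onig's theorem, a monomial lies in its $k$-th power if and only if it has degree at least $k$ in the variables of every vertex cover. So the initial algebras of $\widetilde B$ and $\widetilde B_0$ are spanned by the lattice points of rational polyhedral cones. By Hochster's theorem \cite[6.3.5]{BH} and Sagbi deformation \cite{CHV}, both $\widetilde B$ and $\widetilde B_0$ are finitely generated and Cohen--Macaulay. Moreover $\widetilde B=B+\widetilde B_0$ is finite over $B$, so $B$ is finitely generated.

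If $\sum d_i\le2$, then $\widetilde B_0^-=0$ by Lemma \ref{lem:powers}, and $B=\widetilde B$. Otherwise there is a product of degree $(1,1)$ with three edges. A large power of it multiplies any element of $T_{b,b}$ into $\widetilde B_0$. Hence $\dim\widetilde B_0=2N+1$ and $\dim\widetilde B=2N+2$. The direct summand $\widetilde B_0^-$ of $\widetilde B_0$ has depth at least $2N+1$, and \eqref{eq:depth} gives $\operatorname{depth}B\ge2N+2=\dim B$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Higher syzygies}\label{sec:syz}

In this section $\chr K=0$, $L=\mc O_X(\bd)$ and $\delta=\min_id_i$.

\begin{theorem}\label{thm:syz}
If $\delta\ge3$ and $p\geq1$, then $\Tor_p^S(R,K)_{p+q}=0$ for $q>2\lceil p/(\delta-2)\rceil$. In particular $\sigma_2(X)$ has property $N_{3,\delta-2}$.
\end{theorem}

\subsection{Regularity}

On a product of projective spaces, let $u$ be a vector with one integer entry per factor. A single integer stands for a constant vector. Say that a bounded complex has \emph{type $u$} if it is obtained in the derived category, by extensions and direct summands, from objects
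\[\mc O(-\mu)[i]\qquad\text{with}\qquad\sum_j\max(0,\mu_j-u_j)\le i.\]
Types add under derived tensor products. A line bundle $\mc O(-\mu)$ has cohomology only in degrees at most $\sum_j\max(0,\mu_j-1)$. So a complex of type $1$ has no cohomology in positive degrees. For the same reason, pushing forward along factors with $u_j\le1$ preserves the type in the other factors. Restricting from $X\times X$ to the diagonal takes type $1$ to type $2$.

The Koszul resolutions of the bundles of forms on the factors show that $\bw^k\Omega_X$ has type $k+1$. They also show that $\bw^k\Omega_X[k-2]$ has type $3$ for $k\ge2$.

\begin{lemma}\label{lem:types}
Let $\mc I$ be the ideal of the diagonal in $X\times X$. Then $\mc I^k$ has type $k$. The sheaves
\[M_L=\ker(W\ot\mc O_X\to L),\qquad\mc M'=\ker(W\ot\mc O_{X\times X}\to L_x\oplus L_y)\]
have type $1$, and $\mc N=\ker(M_L\to\Omega_X\ot L)$ has type $2$.
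\end{lemma}

\begin{proof}
For $n=1$, the ideal $\Delta^k$ is generated in ordinary bidegree $(k,k)$ and has a linear resolution \cite{ABW81}. For a product, with diagonal ideals $\mc I_1$ and $\mc I_2$, use induction and the exact sequence
\[0\to\bigoplus_{e=1}^k\mc I_1^e\boxtimes\mc I_2^{k+1-e}\to\bigoplus_{e=0}^k\mc I_1^e\boxtimes\mc I_2^{k-e}\to\mc I^k\to0.\]
The bundle $L$ is very ample and has no higher cohomology. So $M_L$, $\mc M'$ and $\mc N$ are the derived direct images along $z$ of $\mc I_{xz}\ot L_z$, of $\mc I_{xz}\ot\mc I_{yz}\ot L_z$ and of $\mc I_{xz}^2\ot L_z$ respectively. For $\mc M'$ we use that the two diagonals meet transversally.
\end{proof}

\subsection{A vanishing theorem}

Let $\rho:Y\to X\times X$ be the blow-up of the diagonal, with exceptional divisor $E$. Let $\mc E\subset L_x\oplus L_y$ be the rank two bundle of pairs that agree on $E$. Let $\mc M$ be the kernel of the surjection $W\ot\mc O_Y\to\mc E$, and put $\mc L(a,b;k)=L_x^a\ot L_y^b(-kE)$.

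\begin{proposition}\label{prop:vanishing}
If $a\ge b\ge1$, $k\ge1$ and $m+k\le b\delta+1$, then $\bw^m\mc M\ot\mc L(a,b;k)$ has no higher cohomology.
\end{proposition}

\begin{proof}
On the projective bundle $E\to X$ put $\mc O_E(1)=\mc O_E(-E)$ and $\mc V=\ker(\Omega_X\to\mc O_E(1))$. Differentiation gives a surjection $\mc M\to\mc V\ot L$, whose kernel $\mc M''$ is a vector bundle on $Y$. There are exact sequences
\[0\to\mc N\to\mc M|_E\to\mc V\ot L\to0,\qquad0\to\mc V(1)\ot L\to\mc M''|_E\to\mc N\to0 .\]
Let $\mc P=\mathbf L\rho^*\mc M'$. The derived pullback of the structure sheaf of the diagonal has $i$-th homology $\bw^i\mc V$. Compare the resolutions $W\ot\mc O\to L_x\oplus L_y\to L$ of $\mc M'$ and $\mc M$, whose last terms are supported on the diagonal and on $E$. We find that the cone of $\mc P\to\mc M$ has homology $\bw^i\mc V\ot L$ in degree $i-1$, for $i\ge1$. Sections of $\mc M'$ restrict to sections of $\mc N$ on the diagonal, so this map factors through $\mc M''$. The cone of $\mc P\to\mc M''$ has the same homology with $i=1$ omitted.

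By the projection formula, $\mc P^{\ot m}\ot\mc L(a,b;k)$ has the cohomology of the derived tensor product $(\mc M')^{\ot m}\ot\mc I^k\ot L_x^a\ot L_y^b$. This has type $m+k-b\delta\le1$, so there is no higher cohomology.

Now replace the factors $\mc P$ by $\mc M''$ one at a time, pass to the direct summand $\bw^m\mc M''$, and enlarge it to $\bw^m\mc M$. Apart from a common twist by $L^{a+b}$, the cones of these maps are extensions of two kinds of objects on $E$:
\begin{enumerate}
\item $\bw^i\mc V(k)\ot L[i-1]$ with $i\ge2$, tensored with $m-1$ factors, each equal to $\mc P|_E$, $\mc N$ or $\mc V(1)\ot L$;
\item $\bw^{m-i}\mc N\ot\bw^i\mc V(k+j)\ot L^i$, with $0\le j<i\le m$.
\end{enumerate}
Here $\bw^i\mc V(k)$ means $(\bw^i\mc V)\ot\mc O_E(k)$, and $\mc P|_E$ is the derived restriction. To see (2), filter $\bw^m\mc M$ by the order of vanishing along $E$. In the $j$-th quotient, $\bw^m\mc M''$ gives the part with at most $j$ factors from $\mc V\ot L$.

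Since $2(m+k)-2\le(a+b)\delta$, it suffices to show that the direct images of these objects on $X$ have type $2(m+k)-2$. Both $\mc N$ and $\mc P|_E$ are pulled back from complexes of type $2$. For $i\ge0$, the bundle $\bw^i\mc V(1)$ is $0$-regular on the fibers of $E\to X$, with direct image $\bw^{i+1}\Omega_X$. A tensor product of such bundles has no higher direct images, and its direct image is a quotient of the tensor product of the direct images \cite[\S1.8]{Laz}. The quotient map comes from a map of $GL_N$-modules, so it splits.

It follows that each factor $\mc V(1)\ot L$ contributes $3-\delta\le2$ to the type, and each factor $\mc O_E(1)$ contributes $2$. The types in (1) and (2) are therefore at most
\[2(m-1)+(3-\delta)+2(k-1)\quad\text{and}\quad 2(m-i)+(i+2)+2(k+j-1)-i\delta .\]
Both numbers are at most $2(m+k)-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:syz}}

Put $c=\lceil p/(\delta-2)\rceil$ and let $q>2c$. It suffices to prove the vanishing for $R^{\ge b}/R^{\ge b+1}$ with $b<c$, and for $R^{\ge c}$.

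Let $b<c$. By \eqref{eq:gr}, in degrees $r\ge q-1$ the quotient is $H^0(\mc I^{2b}\ot L_x^{r-b}\ot L_y^b)$, with $W$ acting through $x$. Its Koszul homology in question embeds in
\[H^1\big(X\times X,\ (\bw^{p+1}M_L)_x\ot\mc I^{2b}\ot L_x^{q-1-b}\ot L_y^b\big).\]
This sheaf has type $1$, because $q-1-b\geq c$, $p+2b\le c\delta$ and $2b\le b\delta$. So the group vanishes.

Locally on $Y$ we have $\Sym\mc E=\mc O_Y[s+t,\varepsilon t]$. The element $\varepsilon^2st$ generates a subbundle $\mc A=\mc L(1,1;2)$ of $\Sym^2\mc E$. By \eqref{eq:gr} and the proof of Lemma \ref{lem:order},
\[(R^{\ge c})_{2c+j}=H^0(Y,\mc A^c\ot\Sym^j\mc E)^\tau .\]
Put $j=q-2c\ge1$, and let $M$ be the kernel of $W\ot\mc O\to\mc O(1)$ on $\operatorname{Proj}\Sym\mc E$. Then $\Tor_p^S(R^{\ge c},K)_{p+q}$ embeds in $H^1(\bw^{p+1}M\ot\mc A^c(j-1))^\tau$. The bundle $M$ is an extension of $(\det\mc E)(-1)$ by $\mc M$. So it is enough to show that
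\begin{equation}\label{eq:two}
H^1(Y,\bw^{p+1}\mc M\ot\mc A^c\ot\Sym^{j-1}\mc E)^\tau,\quad H^1(Y,\bw^p\mc M\ot\mc A^c\ot\det\mc E\ot\Sym^{j-2}\mc E)^\tau
\end{equation}
are zero, the second group being absent when $j=1$.

Filter the symmetric powers by powers of $\mc A$. For $l\ge1$, the quotient $\mc G_l=\Sym^l\mc E/\mc A\cdot\Sym^{l-2}\mc E$ consists of the pairs in $L_x^l\oplus L_y^l$ that agree on $E$. Let $\mc F$ be an equivariant bundle on which $\tau$ acts trivially along $E$, as it does on $\mc M$, $\mc E$ and $\mc A$. Over a $\tau$-stable open set, the invariant sections of $\mc F\ot\mc G_l$ are the pairs $(f,\tau f)$ with $f$ arbitrary. Hence $H^1(\mc F\ot\mc G_l)^\tau=H^1(\mc F\ot L_x^l)$.

As $\det\mc E=\mc L(1,1;1)$, the groups \eqref{eq:two} vanish provided that
\[H^1(\bw^{p+1}\mc M\ot\mc L(a,b;2b))=H^1(\bw^p\mc M\ot\mc L(a,b;2b-1))=0\]
for all $a\ge b\ge c$. This follows from Proposition \ref{prop:vanishing}, since $p+2b\le b\delta$.

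Finally, $I$ is generated by cubics, so $\Tor_p^S(R,K)_{p+q}=0$ for $p\ge1$ and $q<2$. For $p\le\delta-2$ only $q=2$ remains, which is property $N_{3,\delta-2}$.\qed

\end{document}
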